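\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the Garaev--Y{\i}ld{\i}r{\i}m theorem on zeros of
$\zeta(s)$ and $\zeta'(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garaev and Y{\i}ld{\i}r{\i}m showed that the ordinate of each zero
$\rho'=\beta'+i\gamma'$ of $\zeta'(s)$ is within
$O(|\beta'-\frac12|^{1/2})$ of the ordinate of a zero of $\zeta(s)$. We
prove this by comparing one sum at two points, with no estimate for the
number of zeros in an interval or for the gaps between them. For large
$|\gamma'|$ the argument gives, unconditionally, a zero $\rho$ of
$\zeta(s)$ in the disc $|\rho-\rho'|\le 11|\beta'-\frac12|^{1/2}$.
\end{abstract}

\paragraph*{2020 Mathematics Subject Classification:} 11M26 (11M06).

\paragraph*{Key words:} Riemann zeta-function, critical points,
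logarithmic derivative.

\section{Introduction}

We write $s=\sigma+it$. The letter $\rho=\beta+i\gamma$ stands for a
non-trivial zero of $\zeta(s)$, and $\rho'=\beta'+i\gamma'$ for a zero of
$\zeta'(s)$. Zeros are counted with multiplicity, and
$\gamma_1\le\gamma_2\le\cdots$ are the positive ordinates of the zeros
$\rho$.

The link between the two sets of zeros goes back to Speiser~\cite{Spei},
according to whom the Riemann hypothesis (RH) holds exactly when no $\rho'$
has $0<\beta'<\frac12$. Levinson and Montgomery~\cite{LM} made this
quantitative. Soundararajan~\cite{Sound} conjectured that, under RH,
$$
\liminf_{\gamma'\to\infty}(\beta'-\tfrac12)\log\gamma'=0
\quad\Longleftrightarrow\quad
\liminf_{\gamma\to\infty}(\gamma^+-\gamma)\log\gamma=0,
$$
where $\gamma^+$ is the ordinate following $\gamma$, and Zhang~\cite{Zh}
proved the implication from right to left. In the other direction one
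starts from a zero of $\zeta'(s)$ near the critical line and has to find
zeros of $\zeta(s)$ close to it. Garaev and Y{\i}ld{\i}r{\i}m~\cite{GY}
obtained unconditional results of this kind, and our purpose is to give a
simpler proof of their main theorem.

\section{Statement of the results}

Given $\rho'$, let $\gamma_c$ be an ordinate $\gamma$ nearest to
$\gamma'$. The first assertion below is the main theorem of~\cite{GY}
(Theorem~2 there; we use the numbering of the arXiv version).

\begin{theorem}
\label{thm:main}
Every zero $\rho'$ of $\zeta'(s)$ satisfies
\begin{equation}
\label{eqn:ordinates}
|\gamma_c-\gamma'|\ll|\beta'-\tfrac12|^{1/2}.
\end{equation}
Moreover, there is an absolute constant $T_0$ such that, if
$|\gamma'|\ge T_0$, then some non-trivial zero $\rho$ of $\zeta(s)$
satisfies
\begin{equation}
\label{eqn:disc}
|\rho-\rho'|\le 11\,|\beta'-\tfrac12|^{1/2}.
\end{equation}
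\end{theorem}

In the absence of RH, \eqref{eqn:disc} says more than
\eqref{eqn:ordinates}, since it also locates the real part of the zero.
The constant $11$ is chosen only to keep the arithmetic simple.

The proof in~\cite{GY} first bounds $\sum(\gamma-\gamma')^{-2}$ from below.
It then splits this sum into near and distant zeros, bounds each part by a
zero-counting estimate, and treats large values of $|\beta'-\frac12|$
separately by Littlewood's theorem on gaps between ordinates (bounded gaps
would suffice). We replace the splitting, the counting and the gap theorem
by one observation. The sum $\sum_\rho\Re\,(s-\rho)^{-1}$ is asymptotically
the same at $\rho'$, where $\zeta'/\zeta$ vanishes, as at $11+i\gamma'$,
where $\zeta'/\zeta$ is bounded. A term-by-term comparison at these two
points then singles out the required zero.

The ingredients are old. Evaluating this sum to the right of the critical
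strip is the classical first step in counting zeros~\cite[Chapter~15]{D}.
The pairing of $\rho$ with $1-\overline\rho$ is used in~\cite{LM}. Our
Lemma~\ref{lem:pair} is a sharper form of the inequality obtained
in~\cite{GY} from the mean-value theorem, which has $(t-\gamma)^2$ in place
of $|s-\rho|^2$.

We also give a short proof of the other unconditional theorem
of~\cite{GY}.

\begin{theorem}
\label{thm:gaps}
Let $k$ be a positive integer. If $\rho'$ is a zero of $\zeta'(s)$ and
$\gamma'$ is large enough in terms of $k$, then for some $n$ both
$\gamma_n$ and $\gamma_{n+k}$ lie in $[\gamma'-1,\gamma'+1]$, and
\begin{equation}
\label{eqn:gaps}
\min\{|\gamma_c-\gamma'|,\ \gamma_{n+k}-\gamma_n\}\ll
\Bigl(\frac{k\,|\beta'-\frac12|}{\log\gamma'}\Bigr)^{1/2},
\end{equation}
with an absolute implied constant.
\end{theorem}

Taking $k=2$ and multiplying by $\log\gamma'\sim\log\gamma_n$ gives
Theorem~1 of~\cite{GY}.

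Two later proofs of \eqref{eqn:ordinates} assume RH. Arias de Reyna and van
de Lune~\cite{AL} obtain the implied constant $1.9$ by studying the phase
of $\zeta'(\frac12+it)$. Ge~\cite{Ge} saves a factor
$\sqrt{\log\log\gamma'}$ by means of the conditional bound for
$\arg\zeta(\frac12+it)$.

\section{Preliminaries}

We need three facts about the zeros $\rho$, all
in~\cite[Chapter~II]{T}. They lie in the strip $0\le\beta\le1$; the map
$\rho\mapsto1-\overline\rho$ permutes them, preserving multiplicities; and
$\sum|\rho|^{-2}<\infty$. We also need the partial fraction
formula~\cite[(2.12.7)]{T}
\begin{equation}
\label{eqn:partial}
\frac{\zeta'}{\zeta}(s)=b-\frac1{s-1}
-\frac12\frac{\Gamma'}{\Gamma}\Bigl(\frac s2+1\Bigr)
+\sum_\rho\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr),
\end{equation}
in which $b$ is a constant. For $\zeta(s)\ne0$ define the absolutely
convergent sum
$$
F(s)=\sum_\rho\Re\frac1{s-\rho}=\sum_\rho\frac{\sigma-\beta}{|s-\rho|^2}.
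$$
Stirling's formula, with the reflection formula when $\Re z<0$, gives
$\frac{\Gamma'}{\Gamma}(z)=\log|z|+O(1)$ for $|\Im z|\ge1$. So the real
part of \eqref{eqn:partial} reads
\begin{equation}
\label{eqn:F}
F(s)=\Re\frac{\zeta'}{\zeta}(s)+\tfrac12\log|s|+O(1)\qquad(|t|\ge2),
\end{equation}
uniformly in $\sigma$. Finally, for $\sigma\ge4$ the Dirichlet series show
that $\zeta'/\zeta$ is bounded and that $\zeta'(s)\ne0$; indeed
$2^\sigma|\zeta'(s)|\ge\log2-16\sum_{m\ge3}m^{-4}\log m>0$.

\begin{lemma}
\label{lem:pair}
If $\zeta(s)\neq0$, then
$\displaystyle F(s)\le|\sigma-\tfrac12|\sum_\rho\frac1{|s-\rho|^2}$.
\end{lemma}

\begin{proof}
Put $u=s-\rho$ and $v=s-(1-\overline\rho)$. Then
$u+\overline v=2\sigma-1$, so
$$
\Re\frac1u+\Re\frac1v=\Re\frac{2\sigma-1}{u\overline v}
\le|\sigma-\tfrac12|\Bigl(\frac1{|u|^2}+\frac1{|v|^2}\Bigr).
$$
Sum over $\rho$ and divide by $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

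Put $\delta=|\beta'-\frac12|$, and let $|\gamma'|\ge T_0$ with $T_0$ large.
If $\zeta(\rho')=0$, take $\rho=\rho'$. Otherwise \eqref{eqn:F} gives
$F(\rho')>0$, which forces $\beta'>0$. Thus $0<\beta'<4$ and
$\sqrt\delta<2$.

Let $w=11+i\gamma'$. By \eqref{eqn:F}, both $F(\rho')$ and $F(w)$ equal
$\frac12\log|\gamma'|+O(1)$. Using Lemma~\ref{lem:pair} on the left and
$11-\beta\ge10$ on the right, we get
$$
\sum_\rho\frac{\delta}{|\rho'-\rho|^2}\ \ge\ F(\rho')\ >\
\frac9{10}F(w)\ \ge\ \sum_\rho\frac{9}{|w-\rho|^2}.
$$
For at least one $\rho$, the term on the left exceeds the term on the
right. For this zero,
$$
3|\rho'-\rho|<\sqrt\delta\,|w-\rho|
\le\sqrt\delta\,\bigl(|\rho'-\rho|+11\bigr)
\le2|\rho'-\rho|+11\sqrt\delta .
$$
This proves \eqref{eqn:disc}, and hence \eqref{eqn:ordinates} for
$|\gamma'|\ge T_0$.

The zeros with $|\gamma'|<T_0$ affect only the implied constant in
\eqref{eqn:ordinates}. For them $|\gamma_c-\gamma'|$ is bounded, and only
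finitely many have $\delta<1$. Any with $\delta=0$ has $\gamma_c=\gamma'$,
by the classical fact, also used in~\cite{GY}, that $\zeta'(\frac12+it)=0$
with $t$ real implies $\zeta(\frac12+it)=0$ (see~\cite[p.~291]{T}
or~\cite[\S4]{AL}). \qed

\section{Proof of Theorem~\ref{thm:gaps}}

This theorem asserts in particular that $[\gamma'-1,\gamma'+1]$ contains
$k+1$ ordinates, so here we do need to count. Put
$$
M(t)=\sum_{|\gamma-t|\le1}1,\qquad
R(t)=\sum_{|\gamma-t|>1}\frac1{(\gamma-t)^2}.
$$
The next lemma is a consequence of~\cite[Theorems~9.2 and~9.14]{T}, but it
also follows directly from \eqref{eqn:partial}.

\begin{lemma}
\label{lem:count}
For large $t$ we have $\log t+R(t)\ll M(t)$.
\end{lemma}

\begin{proof}
Let $s=\frac65+it$. Differentiating \eqref{eqn:partial} gives
\begin{equation}
\label{eqn:second}
-\sum_\rho\frac1{(s-\rho)^2}=\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(s)
-\frac1{(s-1)^2}+\sum_{m\ge1}\frac1{(s+2m)^2}=O(1).
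\end{equation}
For a zero with $|\gamma-t|>1$, write
$$
-\Re\frac1{(s-\rho)^2}=\frac1{(\gamma-t)^2}\cdot\frac{1-x}{(1+x)^2},
\qquad x=\Bigl(\frac{\frac65-\beta}{\gamma-t}\Bigr)^2.
$$
The second factor is always at least $-\frac18$, because $(x-3)^2\ge0$. It
is at least $\frac29$ when $\beta\ge\frac12$, because then $x<\frac12$. By
symmetry, at least half of the zeros with any given ordinate have
$\beta\ge\frac12$. Hence the zeros with $|\gamma-t|>1$ contribute at least
$\frac12(\frac29-\frac18)R(t)$ to the real part of the left side of
\eqref{eqn:second}. Each remaining term has modulus at most $25$, so
$R(t)\ll M(t)+1$. Now \eqref{eqn:F} gives
$$
\log t\ll F(s)\le5M(t)+\tfrac65R(t)\ll M(t)+1.
$$
In particular $M(t)\ge1$ for large $t$, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:count}, the interval $I=[\gamma'-1,\gamma'+1]$ contains
more than $k$ ordinates. Choose $n$ with $\gamma_n,\gamma_{n+k}\in I$ so
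that $\gamma_{n+k}-\gamma_n$ is least, and let $\Delta$ be the left side of
\eqref{eqn:gaps}. We may suppose that $\Delta>0$, so that
$\zeta(\rho')\ne0$. On each side of $\gamma'$, the first $k$ ordinates in
$I$ are at distance at least $\Delta$ from $\gamma'$, the next $k$ at
distance at least $2\Delta$, and so on. Therefore
$$
W:=\sum_{\gamma\in I}\frac1{(\gamma-\gamma')^2}
\le\frac{2k}{\Delta^2}\sum_{j\ge1}\frac1{j^2}<\frac{4k}{\Delta^2}.
$$
Every term of $W$ is at least $1$, so $R(\gamma')\ll M(\gamma')\le W$. By
\eqref{eqn:F} and Lemma~\ref{lem:pair},
$$
\log\gamma'\ll F(\rho')\le|\beta'-\tfrac12|\bigl(W+R(\gamma')\bigr)
\ll\frac{k\,|\beta'-\frac12|}{\Delta^2},
$$
which is \eqref{eqn:gaps}. \qed

\end{document}
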